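\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}
\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\LL{{\mathbb{L}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\O{{\mathcal{O}}}
\def\p{{\mathfrak{p}}}
\def\q{{\mathfrak{q}}}
\def\n{{\mathfrak{n}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Terao's conjecture and rank three localizations of tame arrangements}
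\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce Terao's conjecture for families of tame arrangements, of any rank and
in any characteristic, to rank three: a tame specialization of a free
arrangement is free as soon as its rank three localizations are free.
We also prove a converse of Terao's factorization theorem. A tame locally free
arrangement of rank at least four with integral characteristic roots is free
unless these roots are widely spaced. This extends the reduction to
arrangements not joined by a family, when no localization has such roots.
Exceptions to the converse do exist, and ideal solutions of the
Prouhet--Tarry--Escott problem produce them.
\end{abstract}

\section{Introduction}

Let $\A$ be a central essential $\ell$-arrangement over a field $\K$, and put
$r=\ell-1$. The terminology used here is collected in section two.
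If $\A$ is free with exponents $(1,d_1,\ldots,d_r)$, then Terao's factorization
theorem \cite{T} gives
$$
\chi_0(\A,t)=\prod_{i=1}^r(t-d_i).
$$
Terao's conjecture asserts that, over a fixed field, freeness itself is
determined by the intersection lattice. In rank three it is known for at most
$14$ hyperplanes in any characteristic \cite{BK} and for at most $17$ over
$\C$ \cite{MSS}, while Tsujie \cite{Ts} has found a rank three counterexample
over $\mathbb{F}_{121}$. In rank four it is known for at most nine complex
hyperplanes \cite{J}.

For larger rank, Yoshinaga \cite{Y} and Abe and Yoshinaga \cite{AY} reduce the
freeness of $\A$ to that of a Ziegler restriction. For tame arrangements,
Schulze \cite{Sc} and Abe \cite{A} obtained criteria of this kind by comparing
characteristic polynomials and numbers of chambers. All of these criteria need
the freeness of a multiarrangement, which the lattice does not determine.
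Thus they leave open whether Terao's conjecture can fail in higher rank for a
reason not already present in rank three. We study this question in the
category of tame arrangements.

We call $\A$ a \textbf{specialization} of $\B$ if they are the closed and the
generic fibre of a family with constant lattice over a discrete valuation
ring. Mixed characteristic is allowed.

\begin{theorem}\label{main}
Let $\A$ be a tame arrangement which is a specialization of $\B$.
\begin{itemize}
\item[(1)] If $\B$ is free and all rank three localizations of $\A$ are free,
then $\A$ is free.
\item[(2)] Fix $p\ge1$. If $\Omega^p(\A_X)$ and $\Omega^p(\B_X)$ have the same
Poincar\'e series for all flats $X$ of rank at most $p+2$, then so do
$\Omega^p(\A)$ and $\Omega^p(\B)$.
\end{itemize}
\end{theorem}

Yuzvinsky \cite{Yu} proved that freeness is an open condition among
arrangements with a given lattice. Theorem \ref{main} supplies the
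corresponding closedness.

\begin{cor}\label{clopen}
Let $\K$ be algebraically closed. Among the tame arrangements with a given
lattice whose rank three localizations are free, the free ones form a Zariski
open and closed subset. In particular, over $\C$, freeness is constant along
every lattice isotopy through such arrangements.
\end{cor}

To compare arrangements which are not joined by a family, we use the
characteristic polynomial. For $r\ge3$, call integers
$d_1\le\cdots\le d_r$ \textbf{widely spaced} if both of the following hold:
\begin{equation}\label{wide}
d_{2j+1}-d_{2j}\ge3\quad(1\le j<r/2),\qquad d_r-d_1>r^2/20.
\end{equation}

\begin{theorem}\label{converse}
Let $\A$ be an essential, tame and locally free $\ell$-arrangement with
$\ell\ge4$. If the roots of $\chi_0(\A,t)$ are integers and are not widely
spaced, then $\A$ is free.
\end{theorem}

\begin{cor}\label{criterion}
Let $\A$ be tame. Assume that for no irreducible localization $\A_X$ of rank
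at least four are the nonzero roots of $\chi_0(\A_X,t)$ widely spaced integers.
Then the following are equivalent:
\begin{itemize}
\item[(1)] $\A$ is free.
\item[(2)] All rank three localizations of $\A$ are free, and $L(\A)$ is
isomorphic to the lattice of a free arrangement over some field.
\item[(3)] All rank three localizations of $\A$ are free, and
$\chi(\A_X,t)$ has only integral roots for every $X\in L(\A)$.
\end{itemize}
\end{cor}

The rank three hypothesis is needed: the non-free examples of Ziegler \cite{Z}
and Tsujie \cite{Ts} have rank three, hence are tame, and they are
specializations of free arrangements. The spacing hypothesis in Theorem
\ref{converse} is also needed, and the constant $3$ in (\ref{wide}) is optimal
(Proposition \ref{PTE}). These results do not settle Terao's conjecture in
characteristic zero. They say nothing new in rank three, and they leave open
the two cases in Problem \ref{pb}.

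Theorem \ref{main} rests on a local cohomology argument of the kind used by
Horrocks \cite{H} and Yoshinaga \cite{Y}. Here it is applied to the parameter of
a family instead of a hyperplane. The Euler derivation then lowers the rank
just enough for the height bound on determinantal ideals to give a
contradiction. Theorem \ref{converse} rests on counting the sign changes of a
step function built from the resolution of $\Omega^1(\A)$.

Section two recalls the definitions and quoted results. Section three studies
specializations and resolutions of length one. Section four proves the main
results and gives the examples.

\section{Preliminaries}

Our general reference is \cite{OT}. All arrangements are central. Put
$S=\K[x_1,\ldots,x_\ell]$, let $\alpha_H$ define $H\in\A$, and put
$Q=\prod_{H\in\A}\alpha_H$. For $X$ in the intersection lattice $L(\A)$, the
\textbf{localization} is $\A_X=\{H\in\A\mid X\subset H\}$, and its
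\textbf{rank} is the codimension of $X$. An arrangement is
\textbf{irreducible} if it is not a product of two nonempty arrangements.
We write $\chi(\A,t)$ for the characteristic polynomial and
$\chi_0(\A,t)=\chi(\A,t)/(t-1)$.

The module of \textbf{logarithmic $p$-forms} is
$$
\Omega^p(\A)=\{\beta/Q\mid \beta\in\Omega^p_S,\
d\alpha_H\wedge\beta\in\alpha_H\Omega_S^{p+1}\ (\forall H\in\A)\},
$$
graded by $\deg x_i=1$ and $\deg dx_i=0$. For a graded module $N$ put
$\Poin(N,x)=\sum_k(\dim N_k)x^k$. The module $\Omega^1(\A)$ is dual to the
module $D(\A)$ of logarithmic vector fields.

We say that $\A$ is \textbf{free} with \textbf{exponents} $(e_1,\ldots,e_\ell)$
if $\Omega^1(\A)\simeq\bigoplus S(e_i)$. Then the $e_i$ are the roots of
$\chi(\A,t)$, and $\Omega^p(\A)=\wedge^p\Omega^1(\A)$. Arrangements of rank at
most two are free, and so are localizations and products of free arrangements.
An essential $\A$ is \textbf{locally free} if $\A_X$ is free for all
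$X\neq\{0\}$. Finally, $\A$ is \textbf{tame} if $\pd_S\Omega^p(\A)\le p$ for
all $p$. Tameness passes to localizations and their essentializations
(\cite{A}, section four). Every arrangement of rank at most three is tame.

Let $\theta_E$ be the Euler derivation and let $\Omega_0^p\subset\Omega^p(\A)$
be the kernel of the contraction with $\theta_E$. For $H\in\A$ we have
$\langle\theta_E,d\alpha_H/\alpha_H\rangle=1$, so
\begin{equation}\label{split}
\Omega^p(\A)=\Omega^p_0\oplus\frac{d\alpha_H}{\alpha_H}\wedge\Omega_0^{p-1}.
\end{equation}
In particular, $\Omega_0^1$ has rank $r=\ell-1$.

\begin{theorem}[\cite{ST}; \cite{OT}, Theorem 4.136]\label{ST}
With $y=t(1-x)-1$, we have
$\chi(\A,t)=\lim_{x\to1}\sum_p\Poin(\Omega^p(\A),x)\,y^p$.
\end{theorem}

The next statement is due to Musta\c{t}\u{a} and Schenck \cite{MS}. We include
its deduction from Theorem \ref{ST} to show that the characteristic of $\K$
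plays no role.

\begin{prop}\label{chern}
Let $\A$ be locally free and let $d_1,\ldots,d_r\in\C$ be the roots of
$\chi_0(\A,t)$. Then the vector bundle $E=\widetilde{\Omega_0^1}$ on $\P^r$ has
total Chern class $\prod(1+d_ih)$, where $h$ is the hyperplane class.
\end{prop}

\noindent\textbf{Proof}.
Put $G=(1-x)^{r+1}\sum_p\Poin(\Omega_0^p,x)y^p\in\Z[x^{\pm1},t]$.
Since $1+y/x=(1-x)(t-1)/x$, Theorem \ref{ST} and (\ref{split}) give
$\chi_0(\A,t)=\lim_{x\to1}G/(1-x)^r$.

For a finite graded module $N$, substituting $x=e^{-h}$ in
$(1-x)^{r+1}\Poin(N,x)$ gives the Chern character of $\widetilde N$ modulo
$h^{r+1}$. Local freeness gives $\widetilde{\Omega^p_0}=\wedge^pE$. Hence, if
$\gamma_1,\ldots,\gamma_r$ are the Chern roots of $E$, then
$$
\chi_0(\A,t)h^r=\prod_{i=1}^r(1+ye^{\gamma_i})=\prod_{i=1}^r(th-\gamma_i)
\pmod{h^{r+1}}.
$$
Comparing coefficients of $t$ proves the claim.\owari

\begin{theorem}[Macaulay, Eagon--Northcott \cite{EN}]\label{EN}
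Over a Noetherian ring, if the maximal minors of an $m\times n$ matrix with
$m\ge n\ge1$ generate a proper ideal, then every minimal prime of this ideal
has height at most $m-n+1$.
\end{theorem}

Let $R$ be a discrete valuation ring with uniformizer $\pi$, residue field $\K$
and fraction field $\LL$. Put $T=R[x_1,\ldots,x_\ell]$. Let
$\alpha_1,\ldots,\alpha_m\in T$ be linear forms defining arrangements $\B$ over
$\LL$ and $\A$ over $\K$, each with $m$ hyperplanes. Then $\A$ is a
\textbf{specialization} of $\B$ if every subset of the $\alpha_i$ has the same
rank over $\K$ as over $\LL$. In this case we identify the two lattices.

The forms belonging to a flat $X$ span a direct summand of $\sum Rx_i$, since
their rank does not drop modulo $\pi$. So the essentialization of $\A_X$ is a
specialization of that of $\B_X$.

\section{Specializations and resolutions of length one}

Tameness is not assumed in this section. First let $\A$ be a specialization of
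$\B$, with the notation above. Fix $p$. For a flat $X$ put
$$
M(X)=\ker\Bigl(\Omega^p_{T/R}\longrightarrow
\bigoplus_{\alpha_i\in\A_X}\Omega^{p+1}_{T/R}/\alpha_i\Omega^{p+1}_{T/R}\Bigr),
\qquad\beta\mapsto(d\alpha_i\wedge\beta)_i .
$$
Let $N(X)$ be the kernel of the same map over $S=T/\pi T$. Up to the same shift
of degrees, $N(X)$ is $\Omega^p(\A_X)$ and $M(X)\otimes_R\LL$ is
$\Omega^p(\B_X)$.

The target of the map has no $\pi$-torsion. Hence there is an exact sequence
\begin{equation}\label{C}
0\to M(X)/\pi M(X)\to N(X)\to C(X)\to0,
\end{equation}
which defines $C(X)$. The graded pieces of $M(X)$ are finite free $R$-modules.
Therefore
\begin{equation}\label{Czero}
C(X)=0\iff\Poin(\Omega^p(\A_X),x)=\Poin(\Omega^p(\B_X),x).
\end{equation}
We write $M,N,C$ for the modules attached to the whole arrangement.

\begin{prop}\label{flat}
Assume that $\pd_S N\le k$, and that $C(X)=0$ for all flats $X$ of rank at most
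$k+2$. Then $C=0$.
\end{prop}

\noindent\textbf{Proof}.
Suppose that $C\ne0$. Let $\q\subset S$ be a minimal prime of its support, and
put $c=\height\q$. The forms $\alpha_i$ lying in $\q$ constitute a localization
$\A_X$ of rank at most $c$. The other forms are units at $\q$, so
$C(X)_\q=C_\q\ne0$. Hence $c\ge k+3$, and the Auslander--Buchsbaum formula gives
$\depth N_\q\ge3$.

Let $\p\subset T$ be the preimage of $\q$. Localize at $\p$, so that $T$ is a
regular local ring of dimension $c+1$. Write $H^i$ for local cohomology at its
maximal ideal. Since $C$ now has finite length and $\depth N\ge3$, the sequence
(\ref{C}) gives
$$
H^1(M/\pi M)\simeq C,\qquad H^2(M/\pi M)=0.
$$

At every prime of height at least two, the target of the map defining $M$ has
positive depth. So $M$ has depth at least two at such primes. It follows that
$H^1(M)=0$, and that $M$ has projective dimension at most $c-2$ at every
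non-maximal prime. Thus $\Ext_T^{c-1}(M,T)$ has finite length. By local
duality, so does $H^2(M)$.

Multiplication by $\pi$ on $M$ now gives an exact sequence
$$
0\to C\to H^2(M)\xrightarrow{\ \pi\ }H^2(M)\to0.
$$
Nakayama's lemma gives $H^2(M)=0$. Hence $C=0$, a contradiction.\owari

\begin{prop}\label{purity}
Take $p=1$. Assume that $\A$ is essential and locally free, that $\B$ is free,
that $\pd_SN\le1$, and that $C=0$. Then $\A$ is free.
\end{prop}

\noindent\textbf{Proof}.
Let $\beta\in M$. Contracting
$d\alpha_i\wedge\beta\in\alpha_i\Omega^2_{T/R}$ with $\theta_E$ shows that
$\alpha_i$ divides $\langle\theta_E,\beta\rangle$. So, with
$Q=\prod\alpha_i$, the map $\beta\mapsto\langle\theta_E,\beta\rangle/Q$ sends
$M$ to $T$. It sends $Q\,d\alpha_1/\alpha_1$ to $1$. Hence
$M\simeq T\oplus M_0$, where $M_0$ has rank $\ell-1$.

Localize at $\n=(\pi,x_1,\ldots,x_\ell)$, which has height $\ell+1$. The element
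$\pi$ is $M$-regular and $M/\pi M=N$. Hence $\pd M\le1$, and $M_0$ has a minimal
resolution
$$
0\to T_\n^n\xrightarrow{\ \phi\ }T_\n^{n+\ell-1}\to (M_0)_\n\to0.
$$

The module $M$ is free at primes not containing $\pi$, because $\B$ is free.
It is also free at primes $\p\subsetneq\n$ containing $\pi$, because $N$ is free
at $\p/(\pi)$. So if $n>0$, the maximal minors of $\phi$ generate an
$\n$-primary ideal. This ideal has height $\ell+1$, whereas Theorem \ref{EN}
bounds its height by $\ell$. Therefore $n=0$, and $N$ is free.\owari
\medskip

We turn to a single arrangement. For the rest of this section, let $\A$ be
essential and locally free, with $r=\ell-1\ge3$ and $\pd_S\Omega^1(\A)=1$.
Write the minimal resolution of $\Omega_0^1$ as
\begin{equation}\label{res}
0\to\bigoplus_{j=1}^nS(u_j)\xrightarrow{\ \phi\ }
\bigoplus_{i=1}^{n+r}S(a_i)\to\Omega_0^1\to0,
\end{equation}
where $n\ge1$, $u_1\le\cdots\le u_n$ and $a_1\le\cdots\le a_{n+r}$.
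The following degree condition goes back to Bohnhorst and Spindler \cite{BS}.

\begin{lemma}\label{degrees}
We have $u_j<a_j$ for $1\le j\le n$.
\end{lemma}

\noindent\textbf{Proof}.
By minimality, the $(i,j)$ entry of $\phi$ vanishes unless $a_i>u_j$. Suppose
that $a_j\le u_j$. Then the last $n-j+1$ columns of $\phi$ vanish in the first
$j$ rows. Their remaining entries form an $(n+r-j)\times(n-j+1)$ matrix. By
Theorem \ref{EN}, its maximal minors generate an ideal of height at most $r$.
So $\phi$ drops rank at a point of $\P^r$, contrary to local freeness.\owari
\medskip

Assume moreover that $\chi_0(\A,t)$ has integral roots $d_1\le\cdots\le d_r$.
Taking Chern characters in (\ref{res}) and using Proposition \ref{chern}, we get
\begin{equation}\label{moments}
\sum_{i=1}^{n+r}a_i^k=\sum_{j=1}^nu_j^k+\sum_{i=1}^rd_i^k\qquad(0\le k\le r).
\end{equation}
Define a step function on $\R$ by
$$
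f(s)=\#\{i\mid a_i\le s\}-\#\{j\mid u_j\le s\}-\#\{i\mid d_i\le s\}.
$$
By (\ref{moments}), $f$ has compact support and $\int f(s)q(s)\,ds=0$ for every
polynomial $q$ of degree less than $r$. By Lemma \ref{degrees}, $f\le-1$ on
$[u_1,u_1+1)$.

We use the following classical fact. Let $g$ be a nonzero, compactly supported,
piecewise continuous and right continuous function. If $g$ is orthogonal to all
polynomials of degree less than $k$, then $g$ changes sign at least $k$ times.
Otherwise there is such a polynomial $q$, vanishing only at the sign changes,
with $gq\ge0$.

Put $c_i=a_{n+i}$ for $1\le i\le r$.

\begin{prop}\label{interlace}
We have $c_k<d_k$ for odd $k$ and $d_k<c_k$ for even $k$. That is,
$$
c_1<d_1\le d_2<c_2\le c_3<d_3\le d_4<c_4\le\cdots.
$$
\end{prop}

\noindent\textbf{Proof}.
Lemma \ref{degrees} shows that $f(s)\le0$ for $s<c_1$, and that
\begin{equation}\label{tail}
f(s)=\#\{i\mid c_i\le s\}-\#\{i\mid d_i\le s\}\qquad(s\ge c_1).
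\end{equation}
Choose $s_0<\cdots<s_r$ at which $f$ has alternating signs. We may assume that
$f(s_0)<0$: otherwise insert $u_1$ at the beginning and discard the last point.
Then $s_1\ge c_1$.

By (\ref{tail}), for each $k=1,\ldots,r$ there is $i_k\in\{1,\ldots,r\}$ with
$$
c_{i_k}\le s_k<d_{i_k}\quad(k\text{ odd}),\qquad
d_{i_k}\le s_k<c_{i_k}\quad(k\text{ even}).
$$
For odd $k<r$ this gives $c_{i_k}<c_{i_{k+1}}$. For even $k<r$ it gives
$d_{i_k}<d_{i_{k+1}}$. Thus $i_1<\cdots<i_r$, which forces $i_k=k$.\owari

\begin{prop}\label{spacing}
The roots $d_1,\ldots,d_r$ are widely spaced.
\end{prop}

\noindent\textbf{Proof}.
Put $I_0=(-\infty,c_1)$. For $1\le k\le r$, let $I_k$ be the half-open interval
with endpoints $c_k$ and $d_k$, closed on the left, and let $|I_k|$ be its
length. By Proposition \ref{interlace}, $f\le0$ on $I_0$, $f=(-1)^{k+1}$ on
$I_k$ for $k\ge1$, and $f=0$ elsewhere.

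Put $F(s)=\int_{-\infty}^sf$. This function has compact support and is
orthogonal to the polynomials of degree less than $r-1$. So it changes sign at
least $r-1$ times. Let $v_k\in\Z$ be its value at the right endpoint of $I_k$.
Then $v_0<0$ and $v_r=0$. Since $F$ is monotone on each $I_k$ and constant
between them, $v_0,\ldots,v_{r-1}$ are nonzero and alternate in sign. Hence
\begin{equation}\label{lengths}
|I_k|=|v_{k-1}|+|v_k|\qquad(1\le k\le r).
\end{equation}
In particular, $|I_k|\ge2$ for $1\le k<r$, and $|I_r|\ge1$. Therefore
$$
d_{2j+1}-d_{2j}\ge|I_{2j}|+|I_{2j+1}|\ge3,
$$
which is the first condition in (\ref{wide}).

For the second condition, put $\Delta=d_r-d_1$ and $J=[c_1,\max(c_r,d_r)]$, and
let $L$ be the length of $J$. We bound $L$ from above and from below.

There are $r$ consecutive intervals on which $F$ is alternately negative and
positive. The primitive $\int_{-\infty}^sF$ is monotone on each of them, has
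compact support, and changes sign at least $r-2$ times. So its values at the
$r-1$ junctions alternate strictly in sign. Thus the area under $|F|$ on the
second interval exceeds that on the first.

The first area is at least $v_0^2/2$, and the second equals
$v_1(v_1+d_2-d_1)$. Also $v_1+d_2-d_1\le c_2-d_1\le\Delta$. It follows that
$|v_0|<\sqrt2\,\Delta$ and $|I_1|<(1+\sqrt2)\Delta$. If $r$ is even, then
(\ref{lengths}) gives $|I_r|\le|I_{r-1}|\le\Delta$. For either parity,
$$
L<(3+\sqrt2)\Delta<5\Delta.
$$

The lower bound is an extremal polynomial argument like those in \cite{BEK}.
Put $e=\lceil r/2\rceil$. With $P_j$ the Legendre polynomials, define
$$
q(s)=\sum_{j=0}^{e-1}(2j+1)P_j\bigl(1-2(s-c_1)/L\bigr).
$$
Then $\deg q^2<r$ and $\int_Jq^2=Le^2$. Since $P_j\ge1$ on $[1,\infty)$, we have
$q\ge e^2$ on $I_0$. Recall that $f\le0$ on $I_0$, and that $f\le-1$ on a unit
interval contained in $I_0$. Hence
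$$
e^4\le-\int_{I_0}fq^2=\int_Jfq^2\le Le^2.
$$
So $5\Delta>L\ge e^2\ge r^2/4$.\owari

\section{Proof of Theorems \ref{main} and \ref{converse}}

We now impose tameness.
\medskip

\noindent\textbf{Proof of Theorem \ref{main}}.
Statement (2) is Proposition \ref{flat} with $k=p$, in view of (\ref{Czero}).

For (1), suppose that $\A$ is not free. Choose a non-free localization of least
rank. Replace $\A$ and $\B$ by the essentializations of the corresponding
localizations. Then $\A$ is tame and locally free, its rank is at least four,
and $\B$ is free.

For each flat $X$ of rank at most three, both $\A_X$ and $\B_X$ are free. Their
exponents agree by the factorization theorem. So (\ref{Czero}) gives $C(X)=0$
for $p=1$. Proposition \ref{flat} with $k=1$ gives $C=0$. By Proposition
\ref{purity}, $\A$ is free, a contradiction.\owari
\medskip

\noindent\textbf{Proof of Corollary \ref{clopen}}.
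Consider the variety of tuples of linear forms with the given lattice. Its free
locus $U$ is open by \cite{Yu}. Let $\A$ be a point in the closure of $U$ which
is tame and has free rank three localizations. Choose a smooth irreducible
curve mapping to this variety, whose image contains $\A$ and meets $U$.

By generic flatness, the formation of $\Omega^1$ commutes with passage to the
fibres over a dense open subset of the curve. That subset contains a point
mapping to $U$, so the generic fibre $\B$ is free. The local ring of the curve
at a point over $\A$ exhibits $\A$ as a specialization of $\B$. Theorem
\ref{main} gives $\A\in U$. The statement on isotopies follows because an
interval is connected.\owari
\medskip

\noindent\textbf{Proof of Theorem \ref{converse}}.
If $\A$ is not free, then tameness gives $\pd_S\Omega^1(\A)=1$. By Proposition
\ref{spacing}, the roots are widely spaced.\owari
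\medskip

\noindent\textbf{Proof of Corollary \ref{criterion}}.
Localizations of free arrangements are free, so (1) implies (2). By the
factorization theorem, (2) implies (3).

Assume (3), and suppose that $\A$ is not free. Let $\A_X$ be a non-free
localization of least rank. Its rank is at least four, and its essentialization
is tame and locally free. It is irreducible, since otherwise it would be a
product of two free localizations. Theorem \ref{converse} now gives a
contradiction.\owari
\medskip

Combining these results with the known cases in rank three gives a statement
with no bound on the rank or on the total number of hyperplanes.

\begin{cor}
Let $\A$ and $\B$ be arrangements over $\K$ with isomorphic lattices, where $\B$
is free and $\A$ is tame. Assume that each rank three localization has at most
$14$ hyperplanes, or at most $17$ if $\K=\C$. Then $\A$ is free in each of the
following cases:
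\begin{itemize}
\item[(1)] $\K$ is algebraically closed, and $\A$ and $\B$ lie in a connected
family of tame arrangements with constant lattice.
\item[(2)] The lattice satisfies the spacing hypothesis of Corollary
\ref{criterion}.
\end{itemize}
\end{cor}

\noindent\textbf{Proof}.
Terao's conjecture holds in rank three within these bounds, by \cite{BK} and
\cite{MSS}. So every arrangement over $\K$ with this lattice has free rank three
localizations. Apply Corollaries \ref{clopen} and \ref{criterion}.\owari

\begin{rem}
Apart from Theorem \ref{main}(2), the only part of tameness used is
$\pd_S\Omega^1(\A)\le1$. Theorem \ref{main}(1) also holds if one assumes
$\pd_SD(\A)\le1$ instead. The proof is the same, with $M(X)$ replaced by the
kernel of the map $\theta\mapsto(\theta(\alpha_i)\bmod\alpha_i)_i$ on
$R$-derivations of $T$, and with the free summand $T\theta_E$.
\end{rem}

Next we show that Theorem \ref{converse} has exceptions. An \textbf{ideal
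solution} of size $\ell$ of the Prouhet--Tarry--Escott problem is a pair of
distinct multisets of $\ell$ integers with the same $k$-th power sums for
$1\le k<\ell$. Such solutions are known for $\ell\le10$ and $\ell=12$; see
\cite{B}, Chapter 11.

The monic polynomials having the two multisets as roots differ by a nonzero
constant, so the multisets are disjoint. After a translation we may write them
as $\{a_0,\ldots,a_r\}$ and $\{0,d_1,\ldots,d_r\}$, with all $a_i>0$.

\begin{prop}\label{PTE}
Take such a solution with $\ell\ge4$. Let $x_1,\ldots,x_r,z$ be coordinates on
$\R^\ell$, and put
$$
x_0=-(x_1+\cdots+x_r),\qquad g_i=\prod_{j=1}^{a_i}(x_i-jz)\quad(0\le i\le r).
$$
Then the arrangement $\A$ defined by $zg_0\cdots g_r$ is tame and locally free,
and $\chi_0(\A,t)=\prod_{i=1}^r(t-d_i)$. However, $\A$ is not free.
\end{prop}

\noindent\textbf{Proof}.
Any $r$ of the $x_i$ are independent. Since $\sum x_i=0$, the $g_i$ have no
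common zero with $z\ne0$. So the deconing has normal crossings, and
$$
\chi_0(\A,t)=\frac{\prod_{i=0}^r(t-a_i)-\prod_{i=0}^r(-a_i)}{t}
=\prod_{i=1}^r(t-d_i).
$$
A proper localization containing $\{z=0\}$ is defined by $z\prod_{i\in I}g_i$
with $|I|<r$. Its essentialization has the basis $\theta_E$,
$g_i\partial_{x_i}$ $(i\in I)$. Thus $\A$ is locally free.

The $g_i$ form a regular sequence. The module
$\{\theta\in D(\A)\mid\theta(z)=0\}$ is their first syzygy module, by the map
$\theta\mapsto(\theta(x_i)/g_i)_i$. Dualizing the Koszul complex gives a minimal
resolution
$$
0\to S\to\bigoplus_{i=0}^rS(a_i)\to\Omega_0^1\to0.
$$
So $\pd_S\Omega^1(\A)=1$, and $\A$ is not free. A locally free arrangement with
$\pd_S\Omega^1(\A)=1$ is tame by \cite{MS}, Theorem 5.3.\owari
\medskip

For example, the solution $\{1,1,6,6\}$, $\{0,3,4,7\}$ gives a tame, locally
free, non-free arrangement of $15$ hyperplanes in $\R^4$ with
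$$
\chi_0(\A,t)=(t-3)(t-4)(t-7).
$$
Here $d_3-d_2=3$, so the first bound in (\ref{wide}) cannot be raised. By
Theorem \ref{main}, none of the arrangements in Proposition \ref{PTE} is a
specialization of a free one.

Two cases remain before Terao's conjecture is completely reduced to rank three.

\begin{problem}\label{pb}
Let $\A$ be locally free of rank at least four, with the lattice of a free
arrangement. Must $\A$ be free in the following cases?
\begin{itemize}
\item[(1)] $\A$ is tame and its roots are widely spaced, but it is not a
specialization of a free arrangement.
\item[(2)] $\A$ is not assumed to be tame.
\end{itemize}
\end{problem}

A positive answer to (2) would have to use more than general properties of
vector bundles. Let $r$ be even, put $x=(x_1,\ldots,x_r)$, and let $W$ be an
invertible alternating matrix of size $r$. On $\P^r_R$, consider the monad
$$
\O(-1)\xrightarrow{(\pi,\,Wx,\,z^2)}\O(-1)\oplus\O^r\oplus\O(1)
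\xrightarrow{(z^2,\,x,\,-\pi)}\O(1).
$$
Its cohomology is a bundle of rank $r$ which is trivial on the generic fibre and
does not split on the closed fibre. For $r\ge4$, Theorem \ref{main} shows that
such a degeneration cannot occur for a tame arrangement. We do not know whether
it occurs for any arrangement of that rank.

\end{document}
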